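\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\oR}{\overline R}

\begin{document}

\title{A short proof of the structure theorem for the core of an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

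\begin{abstract}
A. Corso, C. Polini and B. Ulrich proved that, under weak residual conditions, the core of an ideal is an intersection of finitely many general minimal reductions, is contracted from a universal reduction, and commutes with flat base change.

We give a short proof of these results that uses only textbook commutative algebra. It rests on one induction on the number of generators of a subideal and on the semicontinuity of the length of one cokernel. For the last two results the residual conditions no longer have to hold universally.

\medskip
\noindent{\it Mathematics Subject Classification.} Primary 13A30, 13B21; Secondary 13C40, 13H15.
\end{abstract}

\section{Introduction}

Many computations with an ideal $I$ of a Noetherian local ring $R$ become easier once $I$ is replaced by a {\it reduction}, that is, a subideal $J$ with $I^{r+1}=JI^r$ for some $r$. When the residue field is infinite, the number of generators can be brought down in this way to the {\it analytic spread} $\ell$ of $I$, and almost any $\ell$ elements of $I$ will do \cite{NR}. Since no choice is preferred, one is led to the part common to all reductions, the {\it core} of $I$. Its study began with D. Rees and J. Sally \cite{RS} and was taken up by C. Huneke and I. Swanson \cite{HS}.

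The definition of the core involves every minimal reduction, including the special ones that a random choice will miss. A. Corso, C. Polini and B. Ulrich \cite{CPU} showed that for a large class of ideals these can be disregarded. Let $R$ be a local Cohen--Macaulay ring with infinite residue field, and suppose that $I$ satisfies $G_\ell$ and is weakly $(\ell-1)$-residually $S_2$. These conditions are recalled in Sect.~2; they hold, for example, for all equimultiple ideals. Let $\cA\subset R(X)$ be generated by $\ell$ linear combinations, with variable coefficients, of generators of $I$. Then:
\begin{enumerate}
\item[(1)] $\core(I)$ is an intersection of finitely many minimal reductions, and if some $t$ minimal reductions suffice, then $t$ general ones do (Theorem~\ref{general});
\item[(2)] $\core(I)=\cA\cap R$ (Theorem~\ref{universal});
\item[(3)] $\core(IR')=\core(I)R'$ whenever $R\to R'$ is a flat map to a local Cohen--Macaulay ring and $IR'$ is weakly $(\ell-1)$-residually $S_2$ (Theorem~\ref{flat}).
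\end{enumerate}
These are \cite[4.5, 4.7 and 4.8]{CPU}, except that in (2) and (3) the residual conditions are required there to hold {\it universally}, that is, to persist after adjoining variables. The results enter the proof of the formula for the core in \cite{PU}, and the version of (1) for algebras of finite type over a field in \cite{FMPU} is deduced from the local one. Neither hypothesis on $I$ can be omitted from (1), see \cite[4.11]{CPU} and \cite[4.8]{FM}.

Our purpose is to give a simpler proof. It has two steps. The first shows that the associated primes of $I/J$, and the lengths of $I/J$ at these primes, are the same for all minimal reductions $J$. We prove such a statement for subideals with $h$ generators, by induction on $h\le\ell$ (Proposition~\ref{exchange}). For $h<\ell$, the condition $G_\ell$ forces the common length to be zero at primes containing $I$, and this is exactly what the next step of the induction requires. As a result we need no facts about $d$-sequences, Fitting ideals or basic elements, nor the fact that the residual conditions localize. The finiteness assertion in (1) follows in a few lines.

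The second step uses the exact sequence
\[
0\to I/(J_1\cap\dots\cap J_t)\longrightarrow I/J_1\oplus\dots\oplus I/J_t\longrightarrow C\to 0 .
\]
The lengths of the middle term are constant by the first step. Those of the cokernel $C$ are smallest for general $J_i$, because cokernels commute with specialization. Hence the intersection is smallest for general $J_i$. This observation replaces the central multiplicity comparison of \cite[Sect.~4]{CPU}, along with its use of completion, coefficient rings and Cohen--Macaulay loci. Assertions (2) and (3) then follow from the containment $\core(I)\subset\cA$. We prove it for arbitrary ideals (Lemma~\ref{any}), as asked in question (iii) of \cite{CPU}. For other comparisons of the core with the universal reduction see \cite{RS}, \cite{T} and \cite{HT}.

Several ingredients are borrowed, although we prove all of them. Exchanging generators one at a time and computing in dimension one is the method of \cite[4.2]{CPU}. The passage from $S_2$ to unmixedness is that of \cite[3.4]{CEU}, in the tradition of \cite{AN} and \cite{U}. The inequality in Lemma~\ref{semi} is proved by the argument of \cite[4.1]{CPU}, and at the maximal ideal that lemma is essentially the Specialization Lemma of P. Mantero and Y. Xie \cite{MX}. Our contribution is the single induction and the use of the cokernel $C$.

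\section{Definitions and preliminaries}

Throughout, $(R,\fm)$ is a Noetherian local ring with infinite residue field $k$, and $I=(f_1,\dots,f_n)$ is a proper ideal of height $g$ and analytic spread $\ell=\ell(I)$. We write $\mu$ for the minimal number of generators. Every reduction of $I$ contains a minimal one and needs at least $\ell$ generators, and the minimal reductions are exactly the reductions generated by $\ell$ elements \cite{NR}. We denote by $\gamma(I)$ the least number of minimal reductions with intersection $\core(I)$, and put $\gamma(I)=\infty$ if no finite number suffices.

The condition $G_s$ on $I$ means that $\mu(I_\fp)\le\hgt\fp$ for all primes $\fp\supset I$ of height less than $s$. For $i\ge g$, a {\it geometric $i$-residual intersection} of $I$ is a proper ideal $K=\fc:I$, where $\fc\subset I$ is generated by $i$ elements, $\hgt K\ge i$ and $\hgt(I+K)\ge i+1$. If $R/K$ satisfies Serre's condition $S_2$ for all such $K$ with $i\le s$, then $I$ is {\it weakly $s$-residually $S_2$}.

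Write $G=\gr_I(R)$, and let $x^*\in I/I^2\subset G$ be the class of $x\in I$. We say that a finite family of elements of $I$ is {\it in general position} if, for every $h$ and every subfamily $x_1,\dots,x_h$,
\begin{enumerate}
\item[(P1)] each prime of $R$ containing $x_1,\dots,x_h$ but not $I$ has height at least $h$;
\item[(P2)] each prime of $G$ containing $x_1^*,\dots,x_h^*$ but not $G_+$ has height at least $h$.
\end{enumerate}
The empty family is in general position, and prime avoidance supplies the others.

\begin{lemma}\label{position}
Let $\fp$ be a prime ideal of $R$.
\begin{enumerate}
\item[(a)] Let $J$ be a reduction of $I$ with $\mu(J_\fp)\le h$. To any family in general position one can add $h$ elements of $J$ that generate $J_\fp$, so that the enlarged family is in general position.
\item[(b)] If $x_1,\dots,x_h$ are in general position, $\fp\supset I$ and $\hgt\fp=h$, then $(x_1,\dots,x_h)_\fp$ is a reduction of $I_\fp$.
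\end{enumerate}
\end{lemma}

\begin{proof}
(a) We add one element $z\in J$ at a time. General position is preserved provided that, for each subfamily $w_1,\dots,w_i$ of the current family, $z$ avoids the minimal primes of $(w_1,\dots,w_i)$ not containing $I$, and $z^*$ avoids the minimal primes of $(w_1^*,\dots,w_i^*)$ not containing $G_+$. Since $I^{r+1}=JI^r$ for some $r$, each of these finitely many conditions excludes a proper submodule of $J$. Let $\fb$ be the ideal generated by the elements added so far. If $\fb_\fp\ne J_\fp$, we also exclude the preimage in $J$ of $\fb_\fp+\fp J_\fp$, so that adding $z$ lowers $\mu(J_\fp/\fb_\fp)$ by one. A suitable $z$ exists because proper submodules of $J$ have proper images in $J/\fm J$ and $k$ is infinite.

(b) The ring $G_\fp=\gr_{I_\fp}(R_\fp)$ has dimension $h$ \cite[15.7]{M}. A homogeneous prime of $G_\fp$ not containing $(G_\fp)_+$ is not maximal, so its height is less than $h$. By (P2), every minimal prime of $(x_1^*,\dots,x_h^*)G_\fp$ therefore contains $(G_\fp)_+$. Thus $I_\fp^{r+1}=(x_1,\dots,x_h)I_\fp^r+I_\fp^{r+2}$ for large $r$, and Nakayama's Lemma applies.
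\end{proof}

We next fix notation for families of subideals. Given $t\ge1$, let $X=\{X_{ijl}\}$ be a set of $N=tn\ell$ variables, where $1\le i\le t$, $1\le j\le n$, $1\le l\le\ell$. Put $T=R[X]$, $S=R(X)=T_{\fm T}$, and
\[
\cB_i=\Big(\sum_{j=1}^n X_{ijl}f_j \;\Big|\; 1\le l\le \ell\Big)\subset T,\qquad \cA_i=\cB_iS .
\]
Following \cite{CPU}, we call the $\cA_i$ {\it universal $\ell$-generated ideals} in $IS$. For $t=1$ we simply write $\cA$. For $\lambda\in R^N$, let $\fa_i(\lambda)\subset I$ be the image of $\cB_i$ under the substitution $X\mapsto\lambda$. Every $t$-tuple of minimal reductions is of the form $\fa_1(\lambda),\dots,\fa_t(\lambda)$. For a $T$-module $E$ we write $E(\lambda)$ for the $R$-module $E/(X-\lambda)E$. This operation is right exact, and $(LT)(\lambda)=L$ for every $R$-ideal $L$, since $LT=L\otimes_RT$.

A statement holds for {\it general} $\lambda$ if it holds for all $\lambda\in R^N$ whose residue $\overline\lambda$ lies in some fixed nonempty Zariski open set $U\subset k^N$. As $k$ is infinite, finitely many such statements hold simultaneously for general $\lambda$.

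In \cite{CPU}, generality of $\fa_1,\dots,\fa_t$ refers instead to their images in $I/\fm I$, viewed as a point of a product of Grassmannians. A property of the ideals $\fa_i(\lambda)$ that holds for general $\lambda$ also holds in that sense. Indeed, take $f_1,\dots,f_n$ to be minimal generators. Passing from matrices of rank $\ell$ to their column spaces is a Zariski locally trivial fibration, so the tuples of full rank in $U$ map onto a dense open set $V$ of the product of Grassmannians. If ideals $\fa_i\subset I$ with $\ell$ generators give a point of $V$, then a point of $U$ provides bases of their images in $I/\fm I$. These bases lift to generators of the $\fa_i$, so $\fa_i=\fa_i(\lambda)$ with $\overline\lambda\in U$.

\section{Exchange and finiteness}

The residual conditions enter the proof only through the next result.

\begin{proposition}\label{exchange}
Assume that $R$ is Cohen--Macaulay and that $I$ satisfies $G_s$ and is weakly $(s-1)$-residually $S_2$. Let $0\le h\le s$, let $x_1,\dots,x_h$ be in general position, and set $\fa=(x_1,\dots,x_h)$.
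\begin{enumerate}
\item[(a)] All associated primes of $I/\fa$ have height $h$.
\item[(b)] If $x_1,\dots,x_h,y_1,\dots,y_h$ are in general position and $\fb=(y_1,\dots,y_h)$, then $\len\,(I/\fa)_\fp=\len\,(I/\fb)_\fp$ for all primes $\fp\supset I$ of height $h$.
\item[(c)] If $h<s$, then no associated prime of $I/\fa$ contains $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $h$, part (c) follows from (a) and (b). Indeed, an associated prime $\fp\supset I$ of $I/\fa$ would have height $h<s$, so that $\mu(I_\fp)\le h$. By Lemma~\ref{position}.a with $J=I$, we could then choose $\fb$ in (b) with $\fb_\fp=I_\fp$. This gives $(I/\fa)_\fp=0$, a contradiction.

We prove (a) and (b) by induction on $h$. For $h=0$ they hold because $R$ has no embedded primes. Let $h\ge1$, let $\fc$ be generated by $h-1$ elements in general position, and let $x$ be an element that can be added to them without losing general position. It suffices to show:
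\begin{quote}
$(*)$ The associated primes of $I/(\fc,x)$ have height $h$, and for $\fp\supset I$ of height $h$ the length of $(I/(\fc,x))_\fp$ does not depend on $x$.
\end{quote}
This contains (a), and (b) follows by replacing $x_i$ with $y_i$ for $i=1,\dots,h$ in turn.

We may assume $\fc\ne I$. Set $K=\fc:I$ and $\oR=R/K$. By (a) and (c) for $h-1$, the associated primes of $I/\fc$ have height $h-1$ and do not contain $I$. The same is true for $\oR$, which embeds into $(I/\fc)^n$ by $1\mapsto(f_1,\dots,f_n)$. This has three consequences.

First, $\oR$ satisfies $S_2$. We have $\hgt K=h-1$ and $\hgt(I+K)\ge h$, so for $h-1\ge g$ this is our hypothesis. If $h-1<g$, then $IK\subset\fc$ gives $\hgt\fc\ge h-1$. Hence $\fc$ is a complete intersection of height less than $g$, so $K=\fc$ and $\oR$ is Cohen--Macaulay.

Second, $x$ is a non zerodivisor on $\oR$. An associated prime of $\oR$ contains $\fc$, does not contain $I$, and has height $h-1$, so by (P1) it cannot contain $x$.

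Third, $I\cap K=\fc$, since $(I\cap K)/\fc$ is a submodule of $I/\fc$ annihilated by $I$. Therefore $I/\fc\cong I\oR$ and
\begin{equation}\label{embed}
I/(\fc,x)\;\cong\; I\oR/x\oR\;\subset\;\oR/x\oR .
\end{equation}

If $\fq$ is an associated prime of $\oR/x\oR$, then $\oR_\fq$ has depth one, and hence dimension one by $S_2$. As $R$ is Cohen--Macaulay and the minimal primes of $K$ have height $h-1$, we get $\hgt\fq=h$. With \eqref{embed}, this proves the first half of $(*)$.

Now let $\fp\supset I$ have height $h$. If $K\not\subset\fp$, then $(I/(\fc,x))_\fp=0$ for every $x$. Otherwise $\oR_\fp$ is a one-dimensional Cohen--Macaulay ring, and $x\oR_\fp$ is a reduction of $I\oR_\fp$ by Lemma~\ref{position}.b. Thus $\len(\oR_\fp/x\oR_\fp)=e(x\oR_\fp)=e(I\oR_\fp)$, where $e$ denotes Hilbert--Samuel multiplicity \cite[17.11 and 14.13]{M}. By \eqref{embed},
\[
\len\,(I/(\fc,x))_\fp=e(I\oR_\fp)-\len(\oR_\fp/I\oR_\fp),
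\]
and the right hand side does not involve $x$.
\end{proof}

\begin{corollary}\label{constant}
Assume that $R$ is Cohen--Macaulay and that $I$ satisfies $G_\ell$ and is weakly $(\ell-1)$-residually $S_2$. Then the set $\cP=\Ass(I/J)$ is the same for all minimal reductions $J$ of $I$, and it consists of primes of height $\ell$. For $\fp\in\cP$, the length of $(I/J)_\fp$ is finite and independent of $J$.
\end{corollary}

\begin{proof}
Applying Lemma~\ref{position}.a twice with $\fp=\fm$, we can generate any two minimal reductions by $\ell$ elements each, so that all $2\ell$ elements are in general position. By Proposition~\ref{exchange}.a, the associated primes of $I/J$ are the primes of height $\ell$ in its support, and they are minimal there. They contain $I$ because $\sqrt J=\sqrt I$. Now use Proposition~\ref{exchange}.b.
\end{proof}

In this setting we measure an $R$-module $M$ by
\[
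|M|=\sum_{\fp\in\cP}\len_{R_\fp}M_\fp .
\]
This is additive on exact sequences, and $c=|I/J|$ is the same integer for all minimal reductions $J$.

\begin{corollary}\label{finite}
Under the assumptions of Corollary~\ref{constant}, both $|I/\core(I)|$ and $\gamma(I)$ are finite. If $\core(I)\subset L\subset I$ and $|I/L|\ge|I/\core(I)|$, then $L=\core(I)$.
\end{corollary}

\begin{proof}
Since $\Ass(I/J)=\cP$, an ideal $L\subset I$ lies in $\core(I)$ as soon as $L_\fp\subset J_\fp$ for all $\fp\in\cP$ and all minimal reductions $J$. We use this test three times.

The ideal $D=(\prod_{\fp\in\cP}\fp^c)I$ passes it, because $D_\fp=\fp^cI_\fp$ and $(I/J)_\fp$ has length at most $c$. Hence $|I/\core(I)|\le|I/D|<\infty$. Consequently there is a finite intersection $L$ of minimal reductions for which $|I/L|$ is maximal. Then $|L/(L\cap J)|=0$ for all $J$, so $L$ passes the test and $\gamma(I)<\infty$. Finally, an ideal $L$ as in the last assertion has $|L/\core(I)|=0$, so it passes as well.
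\end{proof}

\section{Specialization and the structure of the core}

The main result of this section is Theorem~\ref{general}. We precede it with three lemmas on specialization, in which neither the Cohen--Macaulay property nor the residual conditions play a role.

\begin{lemma}\label{value}
Let $L$ be an $R$-ideal and $F\in T\setminus LT$. Then $F(\lambda)\notin L$ for general $\lambda$.
\end{lemma}

\begin{proof}
Passing to $R/L$ we may assume $L=0$. By Krull's Intersection Theorem there is an $r$ such that the coefficients of $F$ all lie in $\fm^r$, but not all in $\fm^{r+1}$. Choose an $R$-linear map $\varphi:\fm^r\to k$ that does not annihilate all of them. Applying $\varphi$ to the coefficients gives a nonzero polynomial $F_0\in k[X]$, and $\varphi(F(\lambda))=F_0(\overline\lambda)$.
\end{proof}

\begin{lemma}\label{semi}
Let $E$ be a finitely generated $T$-module and $\fp$ a prime ideal of $R$. Then
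\[
\len_{R_\fp}E(\lambda)_\fp\;\ge\;\len_{T_{\fp T}}E_{\fp T}
\]
for every $\lambda\in R^N$, with equality for general $\lambda$.
\end{lemma}

\begin{proof}
Let $Q=(\fp,X-\lambda)\subset T$ and $M=E_Q$, so that $E(\lambda)_\fp=M/(X-\lambda)M$. For the inequality we may assume that this module has finite length and that $E_{\fp T}\ne0$. Then $\dim M\le N$, and $\fp T_Q$ lies in the support of $M$. The ring $T_Q/\fp T_Q$ is regular of dimension $N$, with regular system of parameters $X-\lambda$. Hence $\dim M=N$ and
\[
\len\big(M/(X-\lambda)M\big)\;\ge\; e(X-\lambda;M)\;\ge\;\len E_{\fp T}.
\]
The first inequality holds because $\gr_{(X-\lambda)}(M)$ is a quotient of the module of polynomials in $N$ variables over $M/(X-\lambda)M$. The second retains only the term of $\fp T_Q$ in the associativity formula \cite[14.7]{M}.

For the equality we may assume that $E_{\fp T}$ has finite length $d$. Take a finite filtration of $E$ with factors $T/Q_j$, where the $Q_j$ are prime. Localizing at $\fp T$ shows that exactly $d$ of the $Q_j$ equal $\fp T$ and that the others are not contained in $\fp T$. In the first case $(T/Q_j)(\lambda)_\fp$ has length one. In the second case $Q_j$ contains some $F\notin\fp T$. For general $\lambda$ we have $F(\lambda)\notin\fp$ by Lemma~\ref{value}, and then $(T/Q_j)(\lambda)_\fp=0$. By right exactness, $\len E(\lambda)_\fp\le d$ for general $\lambda$.
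\end{proof}

\begin{lemma}\label{any}
For an arbitrary proper ideal $I$ and $1\le i\le t$ the following hold.
\begin{enumerate}
\item[(a)] The ideal $\cA_i$ is a reduction of $IS$, and $\fa_i(\lambda)$ is a minimal reduction of $I$ for general $\lambda$.
\item[(b)] $\core(I)\subset\cA_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts follow from Lemma~\ref{semi} with $\fp=\fm$.

(a) This is classical. Choose $\lambda_0$ and $r$ with $I^{r+1}=\fa_i(\lambda_0)I^r$, and let $E=I^{r+1}T/\cB_iI^r$. Since $E(\lambda_0)=0$, we have $E_{\fm T}=0$, and hence $E(\lambda)=0$ for general $\lambda$.

(b) Fix $r\ge1$ and let $E=T/(\cB_i+\fm^rT)$ and $E'=E/\core(I)E$. For general $\lambda$ we have $\core(I)\subset\fa_i(\lambda)$ by (a), so $E(\lambda)=E'(\lambda)$. Thus $E_{\fm T}$ and its quotient $E'_{\fm T}$ have the same finite length. This means that $\core(I)\subset\cA_i+\fm^rS$. As $r$ is arbitrary, Krull's Intersection Theorem gives the assertion.
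\end{proof}

We now come to the three statements of the Introduction.

\begin{theorem}\label{general}
Let $R$ be Cohen--Macaulay, and suppose that $I$ satisfies $G_\ell$ and is weakly $(\ell-1)$-residually $S_2$. Then $\gamma(I)$ is finite. If $t\ge\gamma(I)$ and $\lambda$ is general, the ideals $\fa_i(\lambda)$ are minimal reductions of $I$ and
\[
\core(I)=\fa_1(\lambda)\cap\dots\cap\fa_t(\lambda).
\]
\end{theorem}

\begin{proof}
In view of Corollary~\ref{finite} and Lemma~\ref{any}.a, only the displayed equality remains to be shown. Write $L_\lambda=\bigcap_i\fa_i(\lambda)$, and let $E$ be the cokernel of the diagonal map $IT\to\bigoplus_{i=1}^t IT/\cB_i$. By right exactness, for every $\lambda$ there is an exact sequence
\[
0\to I/L_\lambda\longrightarrow\bigoplus_{i=1}^t I/\fa_i(\lambda)\longrightarrow E(\lambda)\to0 .
\]
Hence $|I/L_\lambda|=tc-|E(\lambda)|$ whenever all $\fa_i(\lambda)$ are minimal reductions. Since $t\ge\gamma(I)$, there is such a parameter $\lambda_0$ with $L_{\lambda_0}=\core(I)$. Lemma~\ref{semi}, applied to the finitely many primes in $\cP$, gives $|E(\lambda)|\le|E(\lambda_0)|$ for general $\lambda$. So for general $\lambda$ we have $\core(I)\subset L_\lambda$ and $|I/L_\lambda|\ge|I/\core(I)|$. Now Corollary~\ref{finite} yields $L_\lambda=\core(I)$.
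\end{proof}

\begin{theorem}\label{universal}
Under the assumptions of Theorem~\ref{general},
\begin{enumerate}
\item[(a)] $\core(I)S=\cA_1\cap\dots\cap\cA_t$ for $t\ge\gamma(I)$;
\item[(b)] $\core(I)=\cA\cap R$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts the inclusion $\subset$ is Lemma~\ref{any}.b.

(a) It suffices to show that every $F\in T\cap\cA_1\cap\dots\cap\cA_t$ lies in $\core(I)T$. Choose $H\in T\setminus\fm T$ with $HF\in\cB_i$ for all $i$. For general $\lambda$ the element $H(\lambda)$ is a unit, so $F(\lambda)\in\bigcap_i\fa_i(\lambda)=\core(I)$ by Theorem~\ref{general}. Lemma~\ref{value} then gives $F\in\core(I)T$.

(b) Take $t=\gamma(I)$. Renaming variables shows that $\cA\cap R\subset\cA_i$ for each $i$. By (a) and faithful flatness, $\cA\cap R\subset\core(I)S\cap R=\core(I)$.
\end{proof}

\begin{theorem}\label{flat}
In addition to the assumptions of Theorem~\ref{general}, let $R\to R'$ be a flat map, local or not, to a local Cohen--Macaulay ring such that $IR'$ is weakly $(\ell-1)$-residually $S_2$. Then $\core(IR')=\core(I)R'$. If the map is local, then also $\gamma(IR')=\gamma(I)$.
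\end{theorem}

\begin{proof}
Write $I'=IR'$. The residue field $k'$ of $R'$ is infinite, since it contains a nonzero quotient of $R$ and any such quotient maps onto $k$. Moreover $I'$ satisfies $G_\ell$, because contracting a prime along a flat map does not raise its height.

Let $\core(I)=J_1\cap\dots\cap J_{\gamma(I)}$ with $J_i$ minimal reductions. By flatness $\core(I)R'=\bigcap_iJ_iR'$, and each $J_iR'$ is a reduction of $I'$. Hence $\core(I')\subset\core(I)R'$.

The reverse inclusion is clear if $I'=R'$. Otherwise $\ell(I')\le\ell$. If $\ell(I')=\ell$, Theorem~\ref{universal}.b applies to $I'$ and gives $\core(I')=\cA R'(X)\cap R'$, where $\cA$ is extended along the natural map $R(X)\to R'(X)$. This ideal contains $\core(I)R'$, because $\core(I)\subset\cA$. If $\ell(I')<\ell$, let $J'$ be a minimal reduction of $I'$. By Lemma~\ref{position}.a and Proposition~\ref{exchange}.c, with $s=\ell$ and $h=\ell(I')$, no associated prime of $I'/J'$ contains $I'$. As a power of $I'$ annihilates this module, $J'=I'$. Thus $\core(I')=I'\supset\core(I)R'$.

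Suppose finally that the map is local. Then $\ell(I')=\ell$, since the special fiber ring only undergoes the field extension $k\subset k'$. So the $J_iR'$ are minimal reductions and $\gamma(I')\le\gamma(I)$. Conversely, let $t=\gamma(I')$. A nonzero polynomial over $k'$ cannot vanish on all of $k^N$. Hence some $\lambda\in R^N$ satisfies both the conclusion of Lemma~\ref{any}.a over $R$ and that of Theorem~\ref{general} over $R'$. For this $\lambda$ we have $(\bigcap_i\fa_i(\lambda))R'=\core(I)R'$, and faithful flatness gives $\gamma(I)\le t$.
\end{proof}

We also recover the remaining assertion of \cite[4.7]{CPU}.

\begin{corollary}
In addition to the assumptions of Theorem~\ref{general}, let $IS$ be weakly $(\ell-1)$-residually $S_2$. Then $\core(I)S=\core(IS)$ and $\gamma(I)=\gamma(IS)$, and $\core(IS)=\cA_1\cap\dots\cap\cA_t$ holds exactly when $t\ge\gamma(I)$.
\end{corollary}

\begin{proof}
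The first two equalities are Theorem~\ref{flat} for $R'=S$. The condition $t\ge\gamma(I)$ is sufficient by Theorem~\ref{universal}.a. It is necessary because the $\cA_i$ are minimal reductions of $IS$, by Lemma~\ref{any}.a and since $\ell(IS)=\ell$.
\end{proof}

\begin{remark}
Theorems~\ref{general} and~\ref{universal} use their hypotheses only through the conclusion of Corollary~\ref{constant}. That conclusion also holds for an $\fm$-primary ideal of a Buchsbaum ring, where $\len(R/J)-e(J)$ is the same for all parameter ideals $J$. So the proofs cover this case too, as do those of \cite[4.10]{CPU}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AN} M. Artin and M. Nagata, Residual intersections in Cohen--Macaulay rings, J. Math. Kyoto Univ. {\bf 12} (1972), 307--323.

\bibitem{CEU} M. Chardin, D. Eisenbud and B. Ulrich, Hilbert functions, residual intersections, and residually $S_2$ ideals, Compositio Math. {\bf 125} (2001), 193--219.

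\bibitem{CPU} A. Corso, C. Polini and B. Ulrich, The structure of the core of ideals, Math. Ann. {\bf 321} (2001), 89--105; arXiv:math/0210069.

\bibitem{FMPU} L. Fouli, J. Monta\~no, C. Polini and B. Ulrich, The core of monomial ideals, arXiv:2303.10486.

\bibitem{FM} L. Fouli and S. Morey, Minimal reductions and cores of edge ideals, arXiv:1012.5746.

\bibitem{HS} C. Huneke and I. Swanson, Cores of ideals in $2$-dimensional regular local rings, Michigan Math. J. {\bf 42} (1995), 193--208.

\bibitem{HT} C. Huneke and N.V. Trung, On the core of ideals, Compositio Math. {\bf 141} (2005), 1--18.

\bibitem{MX} P. Mantero and Y. Xie, Generalized stretched ideals and Sally's Conjecture, arXiv:1112.0055.

\bibitem{M} H. Matsumura, {\it Commutative Ring Theory}, Cambridge University Press, Cambridge, 1986.

\bibitem{NR} D.G. Northcott and D. Rees, Reductions of ideals in local rings, Proc. Cambridge Philos. Soc. {\bf 50} (1954), 145--158.

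\bibitem{PU} C. Polini and B. Ulrich, A formula for the core of an ideal, Math. Ann. {\bf 331} (2005), 487--503.

\bibitem{RS} D. Rees and J.D. Sally, General elements and joint reductions, Michigan Math. J. {\bf 35} (1988), 241--254.

\bibitem{T} N.V. Trung, Constructive characterization of the reduction numbers, Compositio Math. {\bf 137} (2003), 99--113.

\bibitem{U} B. Ulrich, Artin--Nagata properties and reductions of ideals, Contemp. Math. {\bf 159} (1994), 373--400.

\end{thebibliography}

\end{document}
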